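\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,dsfont,hyperref}

\DeclareMathOperator{\tr}{trace}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dv}{div}
\newcommand{\one}{\mathds{1}}
\newcommand{\CC}{\mathbb{C}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Projective structures and commutative products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Pantilie's theorem describing complex projective structures by
Ricci flat $\rho$-connections. In a chart, such a $\rho$-connection is a commutative product with unit, and one
trace identity gives both its existence and its uniqueness. As an application, projective flatness is
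characterised without assuming that the canonical bundle has a root.
\end{abstract}

\maketitle

\section*{Introduction}

The laborious point in T.~Y.~Thomas's description of a projective structure on $M$, by a connection on
$\det(TM)$, is the Ricci condition. If $\dim M=n$, it consists of $(n+1)^2$ equations for $n(n+1)/2$ unknown
functions. It is usually solved by expressing the curvature of this connection through the curvature of a
connection on $M$.

The construction goes back to \cite{Tho26} (see \cite{Rob}, \cite{CraSau}, \cite[Theorem 7.3]{Fox-cone} and
\cite[Theorem 4.28]{Asu} for later accounts and extensions, and \cite{MolMor} for a holomorphic version).
Pantilie \cite[Theorem 2.1]{Pan} formulated it for all complex manifolds of dimension at least two, by means of
$\rho$-connections. His proof obtains the geodesics from a frame bundle, and rests on two computations which
are not displayed: that certain local formulae involving Ricci tensors agree on overlaps, and that the
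curvature is given by the Weyl and Cotton--York tensors. Uniqueness is indicated in
\cite[Remark 2.2(2)]{Pan}.

The shortest earlier argument that we know is the one sketched, in the smooth setting, by Fox
\cite[Theorem 2.1]{Fox-star} (see also \cite{Fox-contact}). It avoids the first computation, by patching through
uniqueness. It still compares the connections induced on $M$ by different scales, uses the Bianchi identity to
see that their Ricci tensors are symmetric, and requires the curvature of the lifted connection, whose
computation is left to the reader.

In this note, we prove Pantilie's theorem (Theorem \ref{thm:main}) with no transformation law, no Bianchi
identity and no curvature tensor on $M$. In a chart, a $\rho$-connection is a product on the fibres of a trivial
bundle. Under the other hypotheses of the theorem, this product is commutative, has a unit, and satisfies
\[
\Ric(u,v)=\dv\rho(u\cdot v)+\tr\bigl(L_{u\cdot v}-L_uL_v\bigr)
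\]
for constant $u$ and $v$, where $L_u$ is multiplication by $u$. The right-hand side is visibly symmetric and
vanishes on the unit. So the surplus equations disappear, and each remaining equation gives one unknown.
All computations are displayed, and we quote nothing beyond the elementary properties of geodesics. As an
application, we remove a hypothesis from \cite[Corollary 3.1]{Pan} (Corollary \ref{cor:flat}).

The gain is one of economy, and the ingredients have earlier sources. The trace-free symbols of Proposition
\ref{prop:symbols} and the resulting formula \eqref{e:b} are Thomas's \cite{Tho25}, \cite{Tho26}. Patching through
uniqueness is as in \cite{Fox-star}. The identity above is a form of the classical expression of the Ricci
tensor by Christoffel symbols. Its algebraic term is the `Ricci form' of a commutative algebra, which Fox
\cite{Fox-alg} studies as an analogue of curvature. Its vanishing on a unit, and the adjunction of a unit
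normalised by the factor $1/(n-1)$, appear there for a single algebra.

\section{Projective structures and $\rho$-connections in a chart}

All manifolds, bundles and maps are holomorphic. Throughout, $\dim M=n$ and $V=\CC^n$.

\begin{defn}
Two torsion free connections are \emph{projectively equivalent} if their unparametrised geodesics coincide.
A \emph{projective structure} on $M$ is given by torsion free connections on the members of an open covering
which are projectively equivalent on the overlaps. Two such families give the same structure if their union is
again such a family.
\end{defn}

On an open set $U\subseteq V$, we identify a torsion free connection with its Christoffel symbol $\Gamma$, a
field of symmetric bilinear maps $V\times V\to V$, and we write $\Gamma_X=\Gamma(X,\cdot)$. The unparametrised
geodesics are the immersed curves $c$ for which $\ddot c+\Gamma(\dot c,\dot c)$ is proportional to $\dot c$.
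There is exactly one germ of such a curve through each point in each direction. We call $\Gamma$
\emph{trace-free} if $\tr\Gamma_X=0$ for all $X\in V$.

The following fact is classical \cite{Weyl}, \cite{Tho25}; we include a proof.

\begin{prop}\label{prop:symbols}
Any projective structure on an open set $U\subseteq V$ is given by exactly one trace-free symbol $\Pi$ on $U$.
\end{prop}

\begin{proof}
By the above description of geodesics, two symbols $\Gamma$ and $\Pi$ are projectively equivalent if and only
if, at each point,
\[
\Pi(X,X)=\Gamma(X,X)+f(X)X\qquad(X\in V\setminus\{0\})
\]
for some function $f$, necessarily holomorphic and homogeneous of degree one. Taking the divergence with respect
to $X$ and using Euler's identity, we get
\[
2\tr\Pi_X=2\tr\Gamma_X+(n+1)f(X).
\]
So $\Pi$ is trace-free exactly when $f(X)=-\frac{2}{n+1}\tr\Gamma_X$. This $f$ is linear, so it does define a
symbol $\Pi$. Thus each local connection of the structure is equivalent to exactly one trace-free symbol, and
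these symbols agree on overlaps by uniqueness.
\end{proof}

Next, we recall the setting of \cite{Pan}. Let $\det(TM)$ be the principal $\CC^*$-bundle of nonzero elements of
$\Lambda^nTM$, let $E=T(\det(TM))/\CC^*$, and let $\rho:E\to TM$ be the projection. The sections of $E$ are the
invariant vector fields on $\det(TM)$, so they have a Lie bracket. The generator $\one$ of the action spans
$\ker\rho$, and we identify $\Lambda^{n+1}E$ with $\Lambda^nTM$ by
\[
\one\wedge s_1\wedge\dots\wedge s_n\longmapsto\rho(s_1)\wedge\dots\wedge\rho(s_n).
\]

\begin{defn}
A \emph{$\rho$-connection} on a vector bundle $F$ is a $\CC$-linear sheaf morphism $\nabla$, from the sections of
$F$ to those of $E^*\otimes F$, with $\nabla_s(ft)=\rho(s)(f)\,t+f\nabla_st$ for all local functions $f$. Its
\emph{curvature} is $R(s,t)=[\nabla_s,\nabla_t]-\nabla_{[s,t]}$. If $F=E$, its \emph{torsion} is the tensor
$\nabla_st-\nabla_ts-[s,t]$, and its \emph{Ricci tensor} is $\Ric(s,t)=\tr\bigl(r\mapsto R(r,t)s\bigr)$.
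\end{defn}

A section $\nu$ of $\Lambda^nTM$ is the same as a function $p\mapsto\nu/p$ on $\det(TM)$, homogeneous of degree
$-1$. Differentiating these functions along the sections of $E$ gives the \emph{canonical} $\rho$-connection
$\nabla^{\rm can}$ of $\Lambda^nTM$.

Put $e=-(n+1)\one$. A chart identifies its domain $U$ with an open subset of $V$. It also gives the section
$\nu=\partial_1\wedge\dots\wedge\partial_n$, and coordinates $(x,y)\mapsto y\,\nu_x$ on $\det(TU)$, in which
$\one=y\,\partial_y$. The commuting invariant fields $\partial_1,\dots,\partial_n,e$ trivialise $E$ over $U$:
\[
E|_U=U\times(V\oplus\CC e).
\]
Here the constant sections commute, and $\rho$ is the projection onto $TU=U\times V$. Since $\nu$ corresponds to
the function $1/y$, we have
\begin{equation}\label{e:can}
\nabla^{\rm can}_e\nu=(n+1)\,\nu,\qquad\nabla^{\rm can}_X\nu=0\quad(X\in V).
\end{equation}

\section{The main result}

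\begin{thm}[{\cite[Theorem 2.1]{Pan}}]\label{thm:main}
On any complex manifold $M$ of dimension $n\geq2$, the following are in natural bijection:
\begin{itemize}
\item[(i)] the projective structures on $M$;
\item[(ii)] the torsion free $\rho$-connections $\nabla$ on $E$ such that
\begin{itemize}
\item[(ii1)] $\nabla_{\one}s=-\frac1{n+1}\,s$ for all local sections $s$ of $E$,
\item[(ii2)] $\nabla$ induces $\nabla^{\rm can}$ on $\Lambda^{n+1}E=\Lambda^nTM$,
\item[(ii3)] $\Ric=0$.
\end{itemize}
\end{itemize}
\end{thm}

\begin{proof}
We first work in a chart. The $\rho$-connections on $E|_U$ are the operators
\[
\nabla_st=\rho(s)(t)+s\cdot t,
\]
where $\rho(s)$ differentiates the components of $t$, and $s\cdot t=L_st$ is an arbitrary field of bilinear
products on $V\oplus\CC e$. Since constant sections commute, $\nabla$ is torsion free if and only if the product
is commutative. Condition (ii1) then says that $e$ is its unit. Such a product is freely determined by
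\[
X\cdot Y=\Pi(X,Y)+b(X,Y)\,e\qquad(X,Y\in V),
\]
with $\Pi$ and $b$ symmetric, and with values in $V$ and $\CC$ respectively. In block form,
\begin{equation}\label{e:L}
L_e={\rm Id},\qquad L_X=\begin{pmatrix}\Pi_X&X\\ b(X,\cdot)&0\end{pmatrix}.
\end{equation}
As $\nu$ is a constant section of $\Lambda^{n+1}E|_U$, we have $\nabla_s\nu=(\tr L_s)\,\nu$. Hence, by
\eqref{e:can} and \eqref{e:L}, condition (ii2) says exactly that $\Pi$ is trace-free. Assume this.

For constant sections $u,v,w$, commutativity gives
\begin{align*}
R(w,v)u&=\nabla_w(u\cdot v)-\nabla_v(u\cdot w)\\
&=\rho(w)(u\cdot v)+L_{u\cdot v}\,w-\rho(v)(L_u)\,w-L_vL_u\,w.
\end{align*}
Take the trace in $w$. The first term gives the ordinary divergence of the vector field $\rho(u\cdot v)$ on
$U\subseteq V$. The third gives zero, because $\tr L_u$ is constant. Thus
\[
\Ric(u,v)=\dv\rho(u\cdot v)+\tr\bigl(L_{u\cdot v}-L_uL_v\bigr).
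\]
This vanishes if $u$ or $v$ is the unit $e$. For $X,Y\in V$, we read from \eqref{e:L} that
\[
\tr L_{X\cdot Y}=(n+1)\,b(X,Y),\qquad \tr(L_XL_Y)=\tr(\Pi_X\Pi_Y)+2\,b(X,Y).
\]
Therefore (ii3) is equivalent to
\begin{equation}\label{e:b}
(n-1)\,b(X,Y)=\tr(\Pi_X\Pi_Y)-\dv\bigl(\Pi(X,Y)\bigr).
\end{equation}
The right-hand side is symmetric and $n\geq2$, so each trace-free $\Pi$ admits exactly one $b$. By Proposition
\ref{prop:symbols}, the map $\nabla\mapsto\Pi$ is a bijection from (ii) to (i) over the domain of any chart.

This bijection does not depend on the chart. Indeed, let $c$ be an immersed curve and $s$ any section of $E$
along $c$ with $\rho(s)=\dot c$. Then $\nabla_ss$ is defined along $c$, by any local extension of $s$. In a
chart, $s=\dot c+\lambda e$ and $\nabla_ss=\dot s+s\cdot s$, so
\begin{equation}\label{e:geod}
\rho(\nabla_ss)=\ddot c+\Pi(\dot c,\dot c)+2\lambda\,\dot c.
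\end{equation}
Hence $c$ is an unparametrised geodesic of $\Pi$ if and only if $\rho(\nabla_ss)$ is tangent to $c$, and this
condition involves no chart.

Consequently, each $\nabla$ as in (ii) induces a projective structure on $M$, compatibly with restrictions and
biholomorphisms. Conversely, a projective structure on $M$ is induced, over each chart domain, by exactly one
$\rho$-connection as in (ii). These agree on the overlaps, which are again chart domains. So the structure is
induced by exactly one such $\rho$-connection on $M$.
\end{proof}

\begin{rem}
1) The bijection is that of \cite{Pan}, where the geodesics are the curves having a lift $s$ with
$\nabla_ss=0$. In a chart this is the system $\dot c=\rho(s)$, $\dot s=-s\cdot s$, which has a solution for any
initial value. By \eqref{e:geod}, the solutions with $\dot c\neq0$ project to geodesics of $\Pi$. Every
direction occurs, so locally and up to parametrisation they give all of them.

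2) If $n=1$, then $\Pi=0$ and \eqref{e:b} holds for every $b$. Thus the hypothesis $n\geq2$ cannot be dropped.
\end{rem}

\section{An application}

The next result is \cite[Corollary 3.1]{Pan}, without the assumption made there that $\Lambda^nTM$ has an
$(n+1)$th root. The proof is the classical development argument (compare \cite{Car}), applied to the
projectivisation $PE$ of $E$.

\begin{cor}\label{cor:flat}
Let $M$ be connected, with $n\geq2$, and let $\nabla$ be the $\rho$-connection of a projective structure on $M$.
Then $R=0$ if and only if some covering space of $M$ admits a local biholomorphism to $\CC P^n$ which sends the
geodesics into projective lines.
\end{cor}

\begin{proof}
Such a map provides charts in which the geodesics are straight lines. In these charts $\Pi=0$ by Proposition
\ref{prop:symbols}, and $b=0$ by \eqref{e:b}. The matrices \eqref{e:L} are then constant and commute, so $R=0$.

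Conversely, let $R=0$. A chart gives a bracket preserving lift $TU\to E|_U$, along which $\nabla$ restricts to an
ordinary flat connection on $E|_U$. Two lifts of a tangent vector differ by a multiple of $e$. So, by (ii1), two
of these connections differ by a scalar one-form, and together they define a flat connection on $PE$. Over the
universal covering $\widetilde M$, this identifies $PE$ with $\widetilde M\times\CC P^n$, and the section $[e]$
becomes a map $\varphi:\widetilde M\to\CC P^n$.

In a chart, $\varphi=[F]$, where $F$ is the vector of components of $e$ in a local parallel frame. Since
$\nabla_Xe=X$, the vectors $F,\partial_1F,\dots,\partial_nF$ are independent, so $\varphi$ is a local
biholomorphism. Along a curve $c$, the vectors $F,\dot F,\ddot F$ are the components of
\[
e,\qquad\dot c,\qquad\ddot c+\Pi(\dot c,\dot c)+b(\dot c,\dot c)\,e.
\]
If $c$ is a geodesic, the third is a combination of the first two. Then the plane spanned by $F$ and $\dot F$ is
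constant, so $\varphi\circ c$ lies in a projective line.
\end{proof}

\end{document}
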